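\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\newcommand{\dd}{\,{\rm d}}
\newcommand\R{{\mathbb{R}}}
\newcommand\X{{\mathcal{X}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Loss of porosity in finite time]{Local-in-space criteria for the loss of porosity in the magma equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that positive solutions of the magma equation
$\phi_t+(\phi^n)_x-(\phi^n(\phi^{-m}\phi_t)_x)_x=0$ can reach zero in finite time.
For $n>0$ and $0\le m<1$, it follows that all positive solutions in the energy class $1+H^1(\R)$ are global if and only if $n+3m\ge4$. This settles, in that class, a question of Simpson, Spiegelman and Weinstein. The answer is negative for the standard exponents $(n,m)=(3,0)$ and $(2,0)$. When $n+m<2$ the data can be taken smooth. For $n>m$ we also find the exact energy threshold for the breakdown. Our criterion prescribes the shape of the data only on a short interval. It is obtained by adapting the Lyapunov functions introduced by Brandolese for the Camassa--Holm equation.
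\end{abstract}

\maketitle

\section{Introduction}

Many evolution equations of continuum mechanics degenerate when the unknown, a density or a volume fraction, vanishes. Their solutions can usually be continued as long as this quantity stays away from zero. The problem of global existence then becomes a problem of positivity. Conservation laws solve it when the degeneracy is strong enough. Outside their range of application, one has to decide whether a better estimate is missing or whether the solution really reaches zero.

We study this alternative for the magma equation
\begin{equation}
\label{magma}
\phi_t+(\phi^n)_x-\bigl(\phi^n(\phi^{-m}\phi_t)_x\bigr)_x=0,\qquad x\in\R,\; t>0,
\end{equation}
which governs the porosity $\phi$ of partially molten rock. Simpson, Spiegelman and Weinstein \cite{SSW} constructed local solutions for positive data in $1+H^1(\R)$. Using a conserved energy, they proved that these solutions are global for some exponents, for instance $(n,m)=(4,0)$. They conjectured global existence for a larger range of exponents. The most widely used model, $(n,m)=(3,0)$, is among the cases that the energy does not cover.

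The purpose of this paper is to show that, in the energy class, no estimate is missing. For $n>0$ and $0\le m<1$, some positive datum in $1+H^1(\R)$ loses its porosity in finite time if and only if
\begin{equation}
\label{range}
n+3m<4.
\end{equation}
In the smaller range $n+m<2$, this happens for data in $1+C_c^\infty(\R)$. We know of no earlier example of a positive solution of \eqref{magma} that reaches zero.

Although the equation is nonlocal, the mechanism is local in space. We exhibit a profile on an arbitrarily short interval that forces the breakdown, whatever the datum is elsewhere, provided that it stays there between two given positive constants. The notion of a local-in-space criterion and the strategy of the proof come from Brandolese's work \cite{Bra} on wave breaking.

Section~2 contains the statements, a comparison with earlier work and an outline of the argument. The criterion is proved in Section~3. In Section~4 we determine the energy threshold and collect some final remarks.

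\section{The main result}

\subsection{The magma equation}

Equation \eqref{magma} was derived by Scott and Stevenson \cite{SS}. It is a small porosity limit of the two-phase model of McKenzie \cite{McK}; see also \cite{BR}, \cite{Spi}. Here $x$ is the vertical coordinate, $\phi^n$ is the permeability of the rock and $\phi^{-m}$ is its bulk viscosity. The values expected on physical grounds are $2\le n\le5$ and $0\le m\le1$. Throughout the paper we assume
\[
n>0,\qquad 0\le m<1 .
\]

In terms of the compaction pressure $P=\phi^{-m}\phi_t$ and the melt flux $F=\phi^n(1-P_x)$, the equation reads
\begin{equation}
\label{system}
\phi_t=\phi^mP,\qquad P_x=1-\phi^{-n}F,\qquad F_x=-\phi^mP.
\end{equation}
Let $\X$ be the set of bounded continuous functions on $\R$ with positive infimum. By Lemma~\ref{lem:ell} below, the last two equations determine a unique bounded pair $(P,F)$, which is a locally Lipschitz function of $\phi\in\X$. Thus \eqref{system} is an ordinary differential equation in $C_b(\R)$. Each $\phi_0\in\X$ gives rise to a unique maximal solution $\phi\in C^1([0,T^*),C_b(\R))$ with values in $\X$, depending continuously on $\phi_0$. If $T^*<\infty$, then $\phi$ does not remain between two positive constants. Smooth data give smooth solutions, because $P$ has one more derivative than $\phi$.

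We shall use the following facts from \cite{SSW}, which are also recalled in \cite[Section 2.1]{SW}. For a positive $\phi_0\in1+H^1(\R)$ there is a unique solution with $\phi-1\in C^1([0,T),H^1)$. It can be continued as long as $\|\phi-1\|_{H^1}+\|1/\phi\|_\infty$ stays bounded, and it conserves the energy
\[
E(\phi)=\int_\R\Bigl(\frac12\phi^{-2m}\phi_x^2+U(\phi)\Bigr)\dd x,
\qquad U''(s)=s^{-n-m},\quad U(1)=U'(1)=0 .
\]
The energy controls $\|\phi-1\|_{H^1}$ while $\phi$ lies between two positive constants. Hence this solution is the previous one, with the same maximal time $T^*$.

Our main result is the following.

\begin{theorem}
\label{th:main}
Let $0<\beta\le1$ be such that
\begin{equation}
\label{beta}
\beta(n-m)<2(1-m),
\end{equation}
and let $M\ge1$, $\varepsilon>0$. There exist a compact interval $J\subset(-\varepsilon,\varepsilon)$ centered at $0$ and a continuous function $\phi_\flat\colon J\to(0,1]$, equal to $1$ near the endpoints of $J$, with the following properties.
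\begin{itemize}
\item[(i)] The function $\phi_\flat$ is $C^\infty$ on $J\setminus\{0\}$ and $\phi_\flat'(x)=O(|x|^{\beta-1})$. If $n+m<2$, it is $C^\infty$ on $J$.
\item[(ii)] If $\phi_0\in\X$ agrees with $\phi_\flat$ on $J$ and $1/M\le\phi_0\le M$ outside $J$, then $T^*<\varepsilon$. As $t\uparrow T^*$, the solution converges uniformly to a bounded continuous function that vanishes at some point of $J$.
\end{itemize}
\end{theorem}

The choice $\beta=1$ is allowed exactly when $n+m<2$. Some $\beta>1/2$ is allowed exactly when \eqref{range} holds, and then $\phi_\flat\in H^1(J)$. Extending $\phi_\flat$ by $1$, we get the ``only if'' part of the next statement. The ``if'' part is the energy argument recalled in Section~\ref{sec:earlier}.

\begin{corollary}
\label{co:main}
All positive data in $1+H^1(\R)$ give rise to global solutions of \eqref{magma} if and only if $n+3m\ge4$. If $n+m<2$, there are positive data in $1+C_c^\infty(\R)$ for which $T^*<\infty$.
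\end{corollary}

\begin{remark}
For $(n,m)=(3,0)$ any $\beta<2/3$ is admissible, so the breakdown occurs in $1+W^{1,r}$ for every $r<3$. For $(n,m)=(2,0)$ it occurs in $1+W^{1,r}$ for every $r<\infty$. When $n+m\ge2$, our data have one point of infinite slope. We make no claim about Lipschitz data in that range.
\end{remark}

\subsection{Earlier results on global existence}
\label{sec:earlier}

The large data theory in \cite{SSW} rests on the conservation of $E$. Let us recall how far this argument goes. We have $\frac12\phi^{-2m}\phi_x^2+U(\phi)\ge\sqrt{2U(\phi)}\,\phi^{-m}|\phi_x|$. Integrating on both sides of a point $x$ gives
\begin{equation}
\label{energy}
E(\phi_0)\ge2\biggl|\int_1^{\phi(t,x)}\sqrt{2U(s)}\,s^{-m}\dd s\biggr|.
\end{equation}
Since $U$ grows at least linearly, this always bounds $\phi$ from above. It bounds $\phi$ from below, and so gives $T^*=\infty$, whenever
\[
E(\phi_0)<E_*:=2\int_0^1\sqrt{2U(s)}\,s^{-m}\dd s .
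\]
If $n+m\le2$, then $U(s)=O(1+|\log s|)$ near zero and $E_*$ is finite. If $n+m>2$, the integrand behaves like $s^{1-(n+3m)/2}$. Thus $E_*=\infty$ if and only if $n+3m\ge4$, which completes the proof of Corollary~\ref{co:main}.

For $E_*<\infty$, one recovers the global existence near the uniform state proved in \cite{SSW}. Our second theorem shows that the constant $E_*$ cannot be improved.

\begin{theorem}
\label{th:energy}
Let $n>m$ and $n+3m<4$. For every $\bar E>E_*$ there is a positive $\phi_0\in1+H^1(\R)$ such that $E(\phi_0)<\bar E$ and $T^*<\infty$.
\end{theorem}

For $(n,m)=(3,0)$, one has $U(s)=(s-1)^2/(2s)$, and the threshold is $E_*=8/3$.

Global solutions were also constructed near solitary waves, as a consequence of their stability: see Simpson and Weinstein \cite{SW} and, for the Hamiltonian case $n+m=0$, Simpson, Weinstein and Rosenau \cite{SWR}. Local well-posedness in higher dimensions is due to Ambrose, Simpson, Wright and Yang \cite{ASWY}. Bachmayr, Boisser\'ee and Kreusser \cite{BBK} treat related models with discontinuous porosities.

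\subsection{Main idea of the proof}

In \cite{Bra}, the kernel of the nonlocal term of the Camassa--Holm equation is split into its two one-sided halves. This yields a pointwise bound of the nonlocal term by a local one. The bound makes certain combinations of the solution and its slope monotone along each characteristic. A condition on the initial slope at one point then persists until the solution breaks.

We follow the same plan. Let $\psi=\phi^{1-m}$. Up to a change of the time unit,
\[
\psi_t=P,\qquad \psi_{xt}=1-\phi^{-n}F .
\]
The flux $F$ is the nonlocal term, and Lemma~\ref{lem:ell} gives its two one-sided representations. A layer of low porosity blocks the flux, so the rock just above it drains and $P\le-c_0<0$ there. If $\psi$ has a positive slope above the layer, its graph moves down like a rigid ramp. The danger is that the term $\phi^{-n}F$ flattens the foot of the ramp before it reaches zero. The ramp would then only recede and leave a thin film behind, as in the coating problem of Bretherton \cite{Bre}.

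We exclude this by bounding $F$ by a local expression, see \eqref{key}. In a suitable coordinate $\xi$, the functions
\[
t\mapsto\bigl(\psi_\xi+\kappa\,G(\xi,\psi)\bigr)(t,\xi)
\]
are then non-decreasing, for an explicit $G$ and a small constant $\kappa$. This preserves the slope. In contrast with \cite{Bra}, the pointwise bound does not hold for all solutions. It comes from the resistance of the film left behind the ramp, and it has to be propagated together with the slope.

\section{A family of Lyapunov functions}

Set
\[
\psi=\phi^{1-m},\qquad p=\frac n{1-m},\qquad q=\frac m{1-m},\qquad \nu=\frac1\beta-1 .
\]
Taking $(1-m)t$ as the new time variable, we write \eqref{system} as
\begin{equation}
\label{sys}
\psi_t=P,\qquad P_x=1-\psi^{-p}F,\qquad F_x=-\psi^qP .
\end{equation}
Condition \eqref{beta} becomes
\begin{equation}
\label{pq}
p<q+2+2\nu .
\end{equation}
If $n+m<2$, that is $p<q+2$, it suffices to prove Theorem~\ref{th:main} for $\beta=1$. We always take $\nu=0$ in that case. In particular, $\nu=0$ when $p<1$.

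We begin with two lemmas at fixed time. The first is the classical Riccati factorization of a second order equation.

\begin{lemma}
\label{lem:ell}
For $\psi\in\X$, the last two equations in \eqref{sys} have a unique bounded solution $(P,F)$. It is a locally Lipschitz function of $\psi$ for the uniform norm. Moreover,
\begin{equation}
\label{onesided}
F=f_--z_-P=f_++z_+P,
\end{equation}
where
\begin{equation}
\label{riccati}
\mp z_\pm'=\psi^q-\psi^{-p}z_\pm^2,\qquad \mp f_\pm'=z_\pm(1-\psi^{-p}f_\pm).
\end{equation}
The number $z_\pm(x)$ lies between the infimum and the supremum of $\psi^{(p+q)/2}$ on the half-line $\{y\colon\pm(y-x)\ge0\}$. The number $f_\pm(x)$ lies between those of $\psi^p$. Finally, $F(x)$ is a convex combination of $f_-(x)$ and $f_+(x)$, so that $0<F\le\sup\psi^p$.
\end{lemma}

\begin{proof}
Put $s=\psi^{(p+q)/2}$ and solve $z'=\psi^{-p}(s^2-z^2)$ on $[-R,\infty)$ with $z(-R)=s(-R)$. Then $z(x)$ lies between the extreme values of $s$ on $[-R,x]$. Two such solutions satisfy $(z-\tilde z)'=-\psi^{-p}(z+\tilde z)(z-\tilde z)$, so they approach each other exponentially. Letting $R\to\infty$ we obtain $z_-$. Next we set
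\[
f_-(x)=\int_{-\infty}^x z_-(y)\exp\Bigl(-\int_y^x\psi^{-p}z_-\Bigr)\dd y .
\]
This solves \eqref{riccati}, and it is an average of $\psi^p$ against a probability density on $(-\infty,x]$. The functions $z_+$ and $f_+$ are defined symmetrically.

If $(P,F)$ is a bounded solution, then $W=F+z_-P-f_-$ is bounded and satisfies $W'=-\psi^{-p}z_-W$. Hence $W=0$. The other identity in \eqref{onesided} is obtained in the same way, and so
\[
P=\frac{f_--f_+}{z_-+z_+},\qquad F=\frac{z_+f_-+z_-f_+}{z_-+z_+}.
\]
Conversely, define $P$ and $F$ by these formulas, and put $R_1=F_x+\psi^qP$ and $R_2=P_x-1+\psi^{-p}F$. Differentiating \eqref{onesided} gives $R_1+z_-R_2=R_1-z_+R_2=0$, whence $R_1=R_2=0$.

For two functions $\psi$, $\tilde\psi$ lying between fixed positive constants, the differences of the corresponding $z_\pm$ and $f_\pm$ solve uniformly damped linear equations with sources $O(\|\psi-\tilde\psi\|_\infty)$. This gives the Lipschitz dependence.
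\end{proof}

The second lemma bounds the pressure without any lower bound for $\psi$ on $J$.

\begin{lemma}
\label{lem:P}
Let $\psi\in\X$, $x\in\R$, and let $J$ be an interval of length at most $1$. If $\psi\ge1/M$ outside $J$ and $F\le B$ on $[x-3,x+3]$, then $|P(x)|\le3+BM^q$.
\end{lemma}

\begin{proof}
Since $F>0$, we have $P_x\le1$. If $P(x)>3$, then $P\ge P(x)-3>0$ on $[x-3,x]$, and
\[
B\ge F(x-3)-F(x)=\int_{x-3}^x\psi^qP\ge M^{-q}\bigl(P(x)-3\bigr).
\]
If $P(x)<-3$, argue in the same way on $[x,x+3]$.
\end{proof}

We now describe the data. Near the origin we use the coordinate $\xi$ defined by
\[
x=x(\xi)=\frac{\xi|\xi|^{\nu}}{1+\nu},\qquad \dd x=|\xi|^\nu\dd\xi,
\]
and we write $\psi(t,\xi)$ for $\psi(t,x(\xi))$ when no confusion can arise. If $p\ge1$, condition \eqref{pq} allows us to fix an exponent $A$ with
\begin{equation}
\label{A}
\max(p-1,\nu)<A<q+1+2\nu .
\end{equation}
In this case $N(y)=\int_y^1\sigma^{-p}\dd\sigma$ is a decreasing bijection from $(0,1]$ onto $[0,\infty)$. We define a smooth increasing function $\vartheta$, with $\vartheta(0+)=0$, by
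\[
N(\vartheta(d))=d^{-A},\qquad d>0 .
\]

The data depend on three small parameters, with $\lambda\le1/4$, $b\le\lambda/4$ and $a\le b/4$. We put
\[
J=[-2\lambda,2\lambda],\qquad w=\min(b,b^p),\qquad
\eta=\begin{cases}\vartheta(a)&\text{if }p\ge1,\\ a&\text{if }p<1,\end{cases}
\]
and consider data such that $0<\psi_0\le1$ on $J$ and
\begin{itemize}
\item[(D1)] $\psi_0=\lambda^{4/p}$ on $[-\lambda-\lambda^2,-\lambda]$, and $\psi_0=1$ on $[-\lambda+\lambda^2,-\lambda/2]$;
\item[(D2)] $\psi_0\le\eta$ for $-2a\le\xi\le-a$, and $\psi_0=\eta+a+\xi$ for $-a\le\xi\le b$;
\item[(D3)] $\psi_0\ge b$ on $[x(b),x(b)+w]$, and $\psi_0=1$ on $[x(b)+w,2\lambda]$.
\end{itemize}
The ramp is described by (D2). The role of (D1) is to shield it from the melt coming from below. The next proposition is the core of the paper.

\begin{proposition}
\label{prop:core}
Let $K\ge1$ and $c_0=1/(6K^2)$. Let $\lambda$ be small enough in terms of $K$, then $b$ small enough in terms of $\lambda$, and then $a$ small enough in terms of $b$. Set $T=2a/c_0$. If $\psi_0\in\X$ is as above, there is no solution of \eqref{sys} on $[0,T]$, with values in $\X$, such that for all $t\in[0,T]$
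\begin{equation}
\label{H}
|P(t,\cdot)|\le K\ \text{ on }J,\qquad z_+(t,2\lambda)\le K,\qquad f_+(t,2\lambda)\ge1/K .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that such a solution exists. The constants $C$, and those implicit in $\lesssim$ and $\gtrsim$, depend only on $p,q,\nu,A$ and $K$. We take $a$ so small that $KT\le\min(\lambda^{4/p},b/2)$. Then
\[
|\psi-\psi_0|\le\min(\lambda^{4/p},b/2),\qquad \psi\le2,\qquad |F_x|\lesssim1\qquad\text{on }[0,T]\times J .
\]

\medskip\noindent\emph{Step 1. The pressure on the two sides of the ramp.}
For an interval $I=[x_1,x_2]\subset J$, we have
\[
\int_I\psi^{-p}F\dd x=|I|+P(x_1)-P(x_2)\le3K .
\]
This bounds the minimum of $F$ on $I$. Using $|F_x|\le K\psi^q$, we deduce
\begin{equation}
\label{ohm}
F(x_2)\le3K\Bigl(\int_I\psi^{-p}\dd x\Bigr)^{-1}+K\int_I\psi^q\dd x .
\end{equation}
On $I=[-\lambda-\lambda^2,-\lambda]$ we have $\psi\le2\lambda^{4/p}$, so \eqref{ohm} gives $F(-\lambda)\lesssim\lambda^2$. Consequently $F(-\lambda+\lambda^2)\lesssim\lambda^2$ and
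\begin{equation}
\label{Fsmall}
F\lesssim\lambda\qquad\text{on }J .
\end{equation}
The interval $I'=[-\lambda+\lambda^2,-\lambda/2]$ has length at least $\lambda/4$, and $\psi\ge1/2$ there. Since $\int_{I'}\psi^qP\le F(-\lambda+\lambda^2)\lesssim\lambda^2$, we have $P\le C\lambda$ at some point of $I'$. As $P_x\le1$, it follows that
\begin{equation}
\label{refill}
P\le C\lambda\qquad\text{on }[-\lambda/2,2\lambda].
\end{equation}
At $x=2\lambda$, relations \eqref{onesided}, \eqref{H} and \eqref{Fsmall} give $P=(F-f_+)/z_+\le-3c_0$ for small $\lambda$. By (D3) and \eqref{Fsmall},
\[
\int_{x(b)}^{2\lambda}\psi^{-p}F\dd x\lesssim\lambda(wb^{-p}+\lambda)\lesssim\lambda .
\]
Since $P_x\ge-\psi^{-p}F$, we conclude that for small $\lambda$
\begin{equation}
\label{drain}
P\le-2c_0\qquad\text{at }\xi=b,\quad 0\le t\le T .
\end{equation}

\medskip\noindent\emph{Step 2. The front.}
Assume $p\ge1$ until the end of Step~4. By \eqref{A}, $d^AN(\lambda d)\to0$ as $d\to0$. For small $a$ we therefore have
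\begin{equation}
\label{Nsmall}
N(\lambda d)\le\tfrac12(2d)^{-A},\quad\text{and hence}\quad\vartheta(2d)\le\lambda d,\qquad 0<d\le a .
\end{equation}
In particular $\eta\le a$. In the variables $(t,\xi)$, the function $\psi$ is $C^1$ on $[0,T]\times[-a,b]$, and
\begin{equation}
\label{slope}
\partial_t\psi_\xi=P_\xi=|\xi|^\nu(1-\psi^{-p}F),\qquad\psi_\xi(0,\cdot)=1 .
\end{equation}
On this rectangle, $\psi_\xi\le1+T\le2$ and $\psi\le2b$.

For $0\le\tau\le T$, we say that $(B_\tau)$ holds if there is a $C^1$ function $X\colon[0,\tau]\to[-a,0)$ with
\[
X(0)=-a,\qquad\psi(t,X(t))=\vartheta(-X(t)),
\]
such that
\begin{equation}
\label{boot}
\psi_\xi\ge\tfrac12\quad\text{and}\quad P\le-c_0\qquad\text{in }D=\{(t,\xi)\colon0\le t\le\tau,\ X(t)\le\xi\le b\}.
\end{equation}
Assume $(B_\tau)$, and write $d=d(t)=-X(t)$. Then $X'=-P/(\psi_\xi+\vartheta'(d))>0$. Thus, if $(t,\xi)\in D$, the whole segment $[0,t]\times\{\xi\}$ lies in $D$.

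We claim that the film behind the front is thin:
\begin{equation}
\label{film}
\psi(t,\xi)\lesssim\vartheta(2d)+\lambda\bigl(X(t)-\xi\bigr),\qquad-2d\le\xi\le-d .
\end{equation}
If $\xi\ge-a$, let $\sigma\le t$ be the time at which $X(\sigma)=\xi$. If $\xi<-a$, let $\sigma=0$. In both cases, by (D2) and the bound $\psi_\xi\le2$,
\[
\psi(\sigma,\xi)\le\vartheta(2d),\qquad\psi(\sigma,X(t))\le\vartheta(2d)+2\bigl(X(t)-\xi\bigr).
\]
During $[\sigma,t]$, the value of $\psi$ at the fixed point $X(t)$ decreases at rate at least $c_0$ and stays positive. Therefore
\[
c_0(t-\sigma)\le\vartheta(2d)+2\bigl(X(t)-\xi\bigr).
\]
On the other hand, $\psi(t,\xi)\le\psi(\sigma,\xi)+C\lambda(t-\sigma)$ by \eqref{refill}. This proves \eqref{film}.

\medskip\noindent\emph{Step 3. A local bound for the flux.}
Let $I=[x(-2d),x(-d)]$. By \eqref{film} and \eqref{Nsmall},
\[
\int_I\psi^{-p}\dd x\gtrsim d^\nu\int_0^d\frac{\dd y}{(\vartheta(2d)+\lambda y)^p}
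\ge\frac{d^\nu}\lambda\bigl[N(\vartheta(2d))-N(\lambda d)\bigr]\gtrsim\frac{d^{\nu-A}}\lambda .
\]
Also $\psi\lesssim d$ on $I$, so that $\int_I\psi^q\dd x\lesssim d^{q+1+\nu}$. Inequality \eqref{ohm} now yields
\[
F(t,X(t))\lesssim\lambda d^{A-\nu}+d^{q+1+\nu}.
\]
Let $(t,\xi)\in D$, and put $\xi_-=\max(-\xi,0)$ and $R=\xi_-+\psi(t,\xi)$. The slope condition in \eqref{boot} gives $\xi-X(t)\le2\psi(t,\xi)$. Hence $d\le2R$, and for $X(t)\le\xi'\le\xi$ we have $|\xi'|\le2R$ and $\psi(t,\xi')\le R$. Integrating $|F_x|\le K\psi^q$ from the front, and using $A>\nu$, we find
\[
F(t,\xi)\lesssim\lambda R^{A-\nu}+R^{q+1+\nu}.
\]
Here $R\le3b$. By \eqref{A}, we can take $b$ so small that $(3b)^{q+1+2\nu-A}\le\lambda$. Then $|\xi|^\nu F\lesssim\lambda R^A$. In other words, with a constant $K_1$ independent of $\lambda$, $b$ and $a$,
\begin{equation}
\label{key}
|\xi|^\nu\psi^{-p}F\le K_1\lambda\,g(\xi,\psi)\quad\text{in }D,\qquad\text{where }g(\xi,y)=\frac{\xi_-^A+y^A}{y^p}.
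\end{equation}

\medskip\noindent\emph{Step 4. Monotonicity.}
Let $G(\xi,y)=\int_y^1g(\xi,\sigma)\dd\sigma$. In $D$ we have $\xi_-\le d$ and $\vartheta(d)\le\psi\le1$. The definition of $\vartheta$ was chosen so that
\begin{equation}
\label{G}
0\le G(\xi,\psi)\le G(-d,\vartheta(d))\le d^AN(\vartheta(d))+\frac1{A+1-p}=1+\frac1{A+1-p}=:K_2 .
\end{equation}
We require $4K_1K_2\lambda\le c_0$.

By \eqref{slope} and \eqref{key}, $P_\xi\ge-K_1\lambda g(\xi,\psi)$ in $D$. We integrate this from $\xi$ to $b$, using \eqref{drain} and $1\le2\psi_\xi$:
\begin{equation}
\label{betterP}
P(t,\xi)\le-2c_0+2K_1\lambda\int_\xi^bg(-d,\psi)\,\psi_\xi\dd\xi'\le-2c_0+2K_1K_2\lambda\le-\tfrac32c_0 .
\end{equation}
Next, consider
\[
\mathcal L(t,\xi)=\psi_\xi(t,\xi)+\frac{K_1\lambda}{c_0}\,G(\xi,\psi(t,\xi)).
\]
In $D$ we have
\[
\partial_t\mathcal L=P_\xi-\frac{K_1\lambda}{c_0}\,g(\xi,\psi)P\ge K_1\lambda\,g(\xi,\psi)\Bigl(-1-\frac P{c_0}\Bigr)\ge0 .
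\]
Thus $\mathcal L(t,\xi)\ge\mathcal L(0,\xi)\ge1$, and \eqref{G} gives
\begin{equation}
\label{betterslope}
\psi_\xi\ge1-K_1K_2\lambda/c_0\ge\tfrac34\qquad\text{in }D .
\end{equation}

We can now run a continuity argument. At $t=0$ we have $\psi_\xi=1$, and \eqref{film} follows directly from (D2). The proofs of \eqref{key} and \eqref{betterP} then apply at $t=0$ with no assumption on the sign of $P$. So $(B_0)$ holds. If $(B_\tau)$ holds for some $\tau<T$, the strict improvements \eqref{betterP}, \eqref{betterslope} and the implicit function theorem extend it, with a uniquely determined $X$, to a larger $\tau$. The property also passes to increasing limits of $\tau$. Indeed, $X$ is monotone, and it stays away from $0$ because $\vartheta(-X)\ge\min_{[0,T]\times J}\psi>0$. Therefore $(B_T)$ holds.

Since $X<0$, the segment $[0,T]\times\{0\}$ lies in $D$. Hence
\[
\psi(T,0)\le\eta+a-c_0T\le0,
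\]
a contradiction.

\medskip\noindent\emph{Step 5. The case $p<1$.}
Here $\nu=0$ and no front is needed. Take $D=[0,\tau]\times[-a,b]$, and let $(B_\tau)$ be just the two inequalities in \eqref{boot}. By \eqref{Fsmall}, the bound \eqref{key} holds with $g(\xi,y)=y^{-p}$. The corresponding function $G$ is bounded by $K_2=1/(1-p)$. The proofs of \eqref{betterP} and \eqref{betterslope} are unchanged, and they lead to the same contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Set $K=3+(2M)^{p+q}$, and choose the parameters as in Proposition~\ref{prop:core}, with $2\lambda<\varepsilon$ and
\[
T<\min\bigl(1/(2MK),\,(1-m)\varepsilon\bigr).
\]
There is a function $\psi_\flat\colon J\to(0,1]$ that satisfies (D1)--(D3), equals $1$ near $\pm2\lambda$ and is smooth for $x\ne0$. Near the origin it is a constant plus $\operatorname{sgn}(x)\bigl((1+\nu)|x|\bigr)^\beta$. Thus $\phi_\flat=\psi_\flat^{1/(1-m)}$ satisfies (i).

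Let $\phi_0$ be as in (ii). As long as $\|\psi(t)-\psi_0\|_\infty\le1/(2M)$, we have $\psi\le2M$ on $\R$ and $\psi\ge1/(2M)$ outside $J$. Lemmas~\ref{lem:ell} and~\ref{lem:P} then give $|P|\le K$ on the whole line, together with the other two bounds in \eqref{H}. Since $\psi_t=P$, this situation persists for $t<\min(T^*,1/(2MK))$. Proposition~\ref{prop:core} implies $T^*\le T$, which is less than $\varepsilon$ in the original time unit.

As $|\psi_t|\le K$, the solution has a uniform limit at $T^*$. This limit is continuous, nonnegative, bounded, and at least $1/(2M)$ outside $J$. If it were positive on $J$, it would belong to $\X$ and the solution could be continued. So it vanishes at a point of $J$.
\end{proof}

\section{The energy threshold. Some further remarks}

To reach the threshold $E_*$, we place a small copy of the previous profile at the bottom of a well that realizes equality in \eqref{energy}. We use the invariance of \eqref{magma} under the scaling
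\begin{equation}
\label{scaling}
\phi(t,x)=\delta\,\tilde\phi\bigl(\delta^{(n+m)/2-1}t,\,x/\ell\bigr),\qquad\ell=\delta^{(n-m)/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:energy}]
We first choose the exponents. The assumptions mean that $0<p-q<4$. If $p<q+2$, take $\nu=\gamma=0$. Otherwise $p\ge2$, and we take $\nu\in(0,1)$ satisfying \eqref{pq}. We then take $\gamma$ and $A$, the latter as in \eqref{A} and close to $p-1$, such that
\[
p-q-2<\gamma<\min\Bigl(2\nu,\frac{p-q}2\Bigr),\qquad\frac{\gamma A}{p-1}\le1+\nu .
\]
In both cases $(1-m)\gamma<(n-m)/2$, and $U(s)\le Cs^{-(1-m)\gamma}$ for $0<s\le1$.

\medskip\noindent\emph{Step 1. A long plateau makes $K$ universal.}
Let $0<\delta<1$, $\Lambda\ge5$ and $\lambda\le1/4$. Consider a datum $\psi_0\in\X$ with
\begin{equation}
\label{plateau}
\psi_0\le1\ \text{ on }J,\qquad\psi_0=1\ \text{ on }[-\Lambda,\Lambda]\setminus J,\qquad1\le\psi_0\le1/\delta\ \text{ outside }J .
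\end{equation}
By Lemmas~\ref{lem:ell} and~\ref{lem:P}, there is $T_\delta>0$, depending only on $\delta,p,q$, such that $|\psi-\psi_0|\le1/2$ for $t<\min(T^*,T_\delta)$. We work at such a time.

On $[-\Lambda,\Lambda]$ we have $\psi^p\le2^p$. By \eqref{riccati}, the positive part of $f_--2^p$ is therefore non-increasing on this interval. On $[-\Lambda,-4]$ it decays at an exponential rate $\psi^{-p}z_-\ge c$, where $c=2^{-p-(p+q)/2}$. Hence
\[
f_-\le2^p+(2/\delta)^pe^{-c(\Lambda-4)}\qquad\text{on }[-4,4],
\]
and the same holds for $f_+$. We take $\Lambda=5+(p/c)\log(2/\delta)$. Then $F\le2^p+1$ on $[-4,4]$, and Lemma~\ref{lem:P} bounds $|P|$ on $J$ in terms of $p$ and $q$.

Moreover, $f_+(2\lambda)\ge2^{-p}$. On $[2\lambda,2\lambda+1]$ we have $-z_+'\le2^q-2^{-p}z_+^2$, which bounds $z_+(2\lambda)$ independently of $z_+(2\lambda+1)$. Thus \eqref{H} holds with a constant $K=K(p,q)$. We fix $\lambda$ and $b$ as in Proposition~\ref{prop:core} for this $K$.

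\medskip\noindent\emph{Step 2. Profiles of bounded energy.}
For small $a$, define a continuous function $\psi_a\colon J\to(0,1]$ as follows. For $|\xi|\le b$, put
\[
\psi_a=\begin{cases}\eta-2a-\xi,&-b\le\xi\le-2a,\\ \eta,&-2a\le\xi\le-a,\\ \eta+a+\xi,&-a\le\xi\le b.\end{cases}
\]
On the rest of $J$, take $\psi_a$ piecewise affine, equal to $1$ at $\pm2\lambda$ and satisfying (D1) and (D3). This can be done with a Lipschitz constant and a positive lower bound independent of $a$.

We have $\psi_a\ge\eta$ for $|\xi|\le3a$, and $\psi_a\ge|\xi|/3$ for $3a\le|\xi|\le b$. Therefore, with constants independent of $a$,
\begin{equation}
\label{unif}
\int_J\bigl((\partial_x\psi_a)^2+\psi_a^{-\gamma}\bigr)\dd x
\le C+C\int_0^b(\xi^{-\nu}+\xi^{\nu-\gamma})\dd\xi+Ca^{1+\nu}\eta^{-\gamma}\le C' .
\end{equation}
For the last inequality we used $\nu<1$ and $\gamma\le2\nu$. When $\gamma>0$, we also used
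$\eta=(1+(p-1)a^{-A})^{-1/(p-1)}\gtrsim a^{A/(p-1)}$.

\medskip\noindent\emph{Step 3. Conclusion.}
For $|x|\le\ell\Lambda$, set $\phi_0(x)=\delta\tilde\phi_0(x/\ell)$, where $\tilde\phi_0^{1-m}=\psi_a$ on $J$ and $\tilde\phi_0=1$ on $[-\Lambda,\Lambda]\setminus J$. For $|x|\ge\ell\Lambda$, let $\phi_0$ increase with $|x|$ from $\delta$ to $1$ according to
\[
\phi_0^{-m}|\phi_0'|=\sqrt{2U(\phi_0)} .
\]
The convergence to $1$ is exponential, so $\phi_0\in1+H^1(\R)$. The region $|x|\ge\ell\Lambda$ contributes $2\int_\delta^1\sqrt{2U}\,s^{-m}\dd s<E_*$ to the energy. By \eqref{unif},
\[
E(\phi_0)\le E_*+C\delta^{(4-n-3m)/2}+C\Lambda\,\delta^{(n-m)/2-(1-m)\gamma},
\]
uniformly in $a$. Both exponents are positive and $\Lambda=O(1+|\log\delta|)$. We can thus fix $\delta$ so that $E(\phi_0)<\bar E$.

The rescaled datum $\psi_0(x)=\bigl(\phi_0(\ell x)/\delta\bigr)^{1-m}$ satisfies \eqref{plateau} and (D1)--(D3). Choose $a$ so small that Proposition~\ref{prop:core} applies and $T<T_\delta$. By Step~1, the rescaled solution cannot exist beyond time $T$. By \eqref{scaling}, $T^*<\infty$.
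\end{proof}

\begin{remark}[Smooth data with physical exponents]
Let $n+3m<4$, and mollify the datum given by Theorem~\ref{th:main} with $\beta>1/2$, extended by $1$. We obtain data $\phi_0^j\in1+C_c^\infty(\R)$ with bounded energy and a common positive lower bound, which converge uniformly. By continuous dependence,
\[
\inf\bigl\{\phi^j(t,x)\colon x\in\R,\ 0\le t<\min(\varepsilon,T_j^*)\bigr\}\longrightarrow0 .
\]
So even for smooth solutions of the model $(n,m)=(3,0)$, there is no lower bound for the porosity that is uniform on bounded time intervals and depends only on $\|\phi_0-1\|_{H^1}$ and $\inf\phi_0$.
\end{remark}

\begin{remark}[Periodic data and higher dimensions]
Theorem~\ref{th:main} requires no decay at infinity. It applies to periodic data and to fronts joining two different porosities. Solutions of \eqref{magma} are also solutions of the $d$-dimensional magma equation that depend only on the vertical variable. For $n+m<2$, smooth positive solutions of that equation on the torus can therefore vanish in finite time in every dimension.
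\end{remark}

The criterion of \cite{Bra} involves only the germ of the datum at one point, while ours involves a short interval. This difference has a simple reason. Any $H^1$ germ with $0<\phi_0(x_0)\le1$ can be extended to a datum of energy less than $E_*$, by attaching to it the profiles used in Step~3 above. The corresponding solution is global.

\end{document}
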